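\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Conditions for asymptotic equivalence]{Necessary and Sufficient Conditions\\ for Asymptotic Equivalence in Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a regression experiment with independent non-Gaussian observations can be approximated by a Gaussian shift in the Le Cam distance. The answer is given by leverages, the diagonal entries $\Pi_{ii}$ of orthogonal projections. For an arbitrary bounded set of local alternatives, assuming only Hellinger differentiability and a non-normal score, a Gaussian approximation exists if and only if the set is asymptotically contained in a subspace with $\max_i\Pi_{ii}\to0$. In particular, equivalence can fail for Donsker classes of logarithmic entropy. For smooth additive noise we find the exact order of the global Le Cam distance under arbitrary designs. In every linear model it is $\min\{1,(\sum_i\Pi_{ii}^2)^{1/2}\}$, with constants depending only on the noise. The same formula holds for nonparametric approximation classes, with the projection which balances bias and noise.
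\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe
\begin{equation}\label{eq:loc}
X_i=f(t_i)+\xi_i,\quad i=1,\dots,n,
\end{equation}
where the design points $t_i$ are known, the $\xi_i$ are i.i.d.\ with a density of Fisher information $1$, and $f$ belongs to a given class. The Gaussian counterpart of this model is
\begin{equation}\label{eq:gauss}
Y_i=f(t_i)+\varepsilon_i,\quad i=1,\dots,n,
\end{equation}
with i.i.d.\ standard normal $\varepsilon_i$. Grama and Nussbaum \cite{GN02} proved that, under regularity assumptions, the Le Cam distance between the two models tends to $0$ when $t_i=i/n$ and $f$ ranges over a H\"older ball with exponent $\beta>1/2$. Their theorem also covers observations with densities $p(x,f(t_i))$ from a regular parametric family. It continues the work of Brown and Low \cite{BL}, Nussbaum \cite{Nu} and Grama and Nussbaum \cite{GN98}. Later developments include density estimation over Besov classes (Brown et al.\ \cite{BCLZ}), multivariate designs with Gaussian noise (Rei\ss\ \cite{Re}) and additive regression (Jirak, Meister and Rohde \cite{JMR}).

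These theorems give sufficient conditions for particular smoothness classes. In the opposite direction, Brown and Zhang \cite{BZ} constructed counterexamples at $\beta=1/2$. Ray and Schmidt-Hieber \cite{RS} found the order of the Le Cam distance for H\"older densities with $1/2<\beta\le1$. This leaves open the question of which property of a parameter set makes an experiment asymptotically Gaussian. The exponent $1/2$ is also the threshold for the Donsker property, and the general approximation theorems of Le Cam \cite{LC85} rest on restrictions of the metric dimension. One might therefore expect a criterion in terms of entropy. We shall see that the criterion is instead one of linear approximation.

We identify $f$ with the vector of its values at the design points. The class and the design then enter only through a subset of $\R^n$. For a subspace $V\subset\R^n$ with orthogonal projection $\Pi$, put
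\begin{equation}\label{eq:lev}
\lambda(V)=\max_i\Pi_{ii},\qquad \Lambda(V)=\Big(\sum_{i=1}^n\Pi_{ii}^2\Big)^{1/2}.
\end{equation}
The numbers $\Pi_{ii}$ are the \emph{leverages} of $V$.

Our local result is a theorem of Lindeberg--Feller type for experiments. It concerns general parametric families and arbitrary sets of local alternatives, with no convexity, smoothness or restriction on the dimension. It states that the experiment is asymptotically equivalent to some Gaussian shift if and only if the alternatives lie at distance $o(1)$ from subspaces $V_n$ with $\lambda(V_n)\to0$. Huber \cite{Hu} showed that, for non-normal errors, $\lambda(V_n)\to0$ is necessary and sufficient for the asymptotic normality of all least squares contrasts in a linear model $V_n$. Our theorem says that linear models with this property account for all locally Gaussian regression experiments.

Our global result concerns the model (\ref{eq:loc}) with smooth non-normal noise. If $f$ ranges over a subspace $V$, then for every $n$ and every $V$ the Le Cam distance satisfies
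\begin{equation}\label{eq:main}
c\min\{1,\Lambda(V)\}\le\Delta\le C\min\{1,\Lambda(V)\},
\end{equation}
where $c$ and $C$ depend only on the noise density. The same order is obtained for nonparametric classes defined by approximation from a chain of subspaces, again for arbitrary designs. Sufficient conditions on the dimension or the leverages are known for expansions of $M$-estimators (\cite{Hu}, Portnoy \cite{Po}, Mammen \cite{Ma}), for multinomial experiments (Carter \cite{Ca}) and for the Bernstein--von Mises theorem (Katsevich \cite{Ka}). To our knowledge, neither a characterization of the admissible parameter sets nor a two-sided bound valid for all designs was available.

Section \ref{sec:back} recalls the Le Cam distance. The results are stated in Section \ref{sec:res} and illustrated in Section \ref{sec:ex}. Section \ref{sec:coup} contains a coupling which takes the place of the Hungarian construction in \cite{GN02}. The local result is proved in Section \ref{sec:local} and the global results in Section \ref{sec:global}. The Appendix lists the theorems which we quote.

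\section{Background on asymptotic equivalence}\label{sec:back}

All sample spaces are standard Borel, and $\|P-Q\|=\sup_A|P(A)-Q(A)|$. For experiments $\cE=\{P_f:f\in\cF\}$ and $\cG=\{Q_f:f\in\cF\}$, the deficiency and the Le Cam distance are
\[
\delta(\cE,\cG)=\inf_{\mathsf K}\sup_{f\in\cF}\|\mathsf KP_f-Q_f\|,\qquad
\Delta(\cE,\cG)=\max\{\delta(\cE,\cG),\delta(\cG,\cE)\},
\]
where $\mathsf K$ runs over Markov kernels. Two sequences of experiments are \emph{asymptotically equivalent} if $\Delta\to0$. We use the following standard facts; see Le Cam and Yang \cite{LY}.

The distance $\Delta$ does not increase when the parameter set is restricted, or when both experiments are multiplied by the same independent experiment. Suppose that versions $L_f$, $L_f'$ of the two likelihood ratio processes, taken with respect to dominating probability measures, are defined on one probability space. Then
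\begin{equation}\label{eq:lik}
\Delta(\cE,\cG)\le\tfrac12\sup_fE|L_f-L'_f|.
\end{equation}
The affinity $\rho(P,Q)=\int\sqrt{dP\,dQ}$ does not decrease under Markov kernels, and
\begin{equation}\label{eq:aff}
|\rho(P,Q)-\rho(P',Q')|\le\sqrt{2\|P-P'\|}+\sqrt{2\|Q-Q'\|}.
\end{equation}
The squared Hellinger distance $1-\rho$ is subadditive for product measures, and $\|P-Q\|^2\le2(1-\rho(P,Q))$. Pinsker's inequality states that $\|P-Q\|^2\le\frac12\mathrm{KL}(P,Q)$.

For $x\in\R^n$ we write $|x|$ for the Euclidean norm, $\|x\|_4=(\sum x_i^4)^{1/4}$ and $\|x\|_\infty=\max|x_i|$. These norms are not normalized by $n$. The Frobenius norm of a matrix is $\|\cdot\|_F$.

\section{Formulation of the results}\label{sec:res}

\subsection{The model and the regularity assumptions}

Let $\Theta$ be an open interval and let $P_\theta$, $\theta\in\Theta$, have positive densities $p(x,\theta)$ with respect to a $\sigma$-finite measure $\mu$. Fix a compact interval $\Theta_0\subset\Theta$.

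\begin{description}
\item[R] The map $\theta\mapsto s(\theta)=\sqrt{p(\cdot,\theta)}$ is continuously differentiable in $L^2(\mu)$, and $I(\theta)=4\int\dot s(\theta)^2d\mu>0$.
\item[N] There is no $\theta\in\Theta_0$ for which the score $\dot l(\theta)=2\dot s(\theta)/s(\theta)$ is normally distributed under $P_\theta$.
\end{description}

Let $\Gamma'=\sqrt I$, and let $\Gamma$ act on vectors coordinatewise. Given a set $\cF_n\subset\Theta_0^n$, define
\[
\cE_n=\{P_{f_1}\times\dots\times P_{f_n}:f\in\cF_n\},\qquad
\cG_n=\{N(\Gamma(f),I_n):f\in\cF_n\}.
\]
By a \emph{Gaussian shift} with parameter set $\cF_n$ we mean any experiment in which one observes $m(f)+\varepsilon$. Here $m:\cF_n\to\ell^2$ is an arbitrary map and $\varepsilon$ is a sequence of i.i.d.\ standard normal variables.

\subsection{Local result}

Fix $f^n\in\cF_n$ and set $\cH_n=\{\Gamma(f)-\Gamma(f^n):f\in\cF_n\}$. We assume that the total information is bounded and that each single observation is negligible:

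\begin{description}
\item[B] $\sup_n\sup_{h\in\cH_n}|h|<\infty$ and $\sup_{h\in\cH_n}\|h\|_\infty\to0$.
\end{description}

\begin{theorem}\label{th:local}
Assume (R), (N) and (B). Then the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\Delta(\cE_n,\cG_n)\to0$.
\item[(ii)] $\Delta(\cE_n,\cG'_n)\to0$ for some sequence of Gaussian shifts $\cG'_n$.
\item[(iii)] There are linear subspaces $V_n\subset\R^n$ such that
\[
\lambda(V_n)\to0\quad\text{and}\quad\sup_{h\in\cH_n}\dist(h,V_n)\to0.
\]
\end{enumerate}
The implication (iii)$\Rightarrow$(i) does not require (N).
\end{theorem}

\begin{remark}
Under (R) and (B), subexperiments of bounded cardinality are always asymptotically Gaussian. Condition (iii) is exactly what is needed to pass from them to the whole experiment. It does not involve the law of the score. Assumption (N) cannot be omitted, as the normal location family shows.
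\end{remark}

\begin{remark}
For a global model, Theorem \ref{th:local} gives a necessary condition: (iii) must hold for every sequence of subsets satisfying (B).
\end{remark}

\subsection{Global results}

We now consider the observations $X=f+\xi$, $f\in\cF\subset\R^n$, where the $\xi_i$ are i.i.d.\ with density $p=e^{\ell}$. Denote this experiment by $\cE(\cF)$, and the experiment $Y=f+\varepsilon$, $f\in\cF$, by $\cG(\cF)$. Write $\Delta(\cF)=\Delta(\cE(\cF),\cG(\cF))$.

\begin{description}
\item[L] The function $\ell$ is three times continuously differentiable, with $\ell''$ and $\ell'''$ bounded. Moreover $E\xi_1=0$, $E\xi_1^4<\infty$, $E\ell'(\xi_1)^2=1$, and $p$ is not the normal density.
\end{description}

The normalization of the Fisher information is a choice of scale. Examples are the logistic law, Student's law with more than four degrees of freedom, and finite location mixtures of normal laws.

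\begin{theorem}\label{th:linear}
Assume (L). There are constants $0<c\le C<\infty$, depending only on $p$, such that for every $n$ and every linear subspace $V\subset\R^n$,
\[
c\min\{1,\Lambda(V)\}\le\Delta(V)\le C\min\{1,\Lambda(V)\}.
\]
In particular, a sequence of linear models $V_n$ is asymptotically equivalent to its Gaussian counterpart if and only if $\Lambda(V_n)\to0$.
\end{theorem}

For nonparametric classes, let $V_0\subset V_1\subset\dots\subset V_J=\R^n$, $J\ge1$, be any chain of subspaces. Denote their projections by $\Pi_j$ and put $\Lambda_j=\Lambda(V_j)$. Given $a_0\ge\dots\ge a_{J-1}\ge a_J=0$, consider the approximation class
\begin{equation}\label{eq:class}
\mathcal A=\{f\in\R^n:\|f-\Pi_jf\|_4^2\le a_j,\ 0\le j<J\}.
\end{equation}

\begin{theorem}\label{th:nonpar}
Assume (L) and $a_{J-1}>0$. Suppose that for some $A\ge1$ and $q\in(0,1)$,
\begin{equation}\label{eq:reg}
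\Lambda_{j+1}\le A\Lambda_j,\qquad a_l\Lambda_{l+1}\le Aq^{l-j}a_j\Lambda_{j+1},\qquad0\le j\le l<J.
\end{equation}
Put $r=\min\{1,\min_{j}(\Lambda_j+a_j)\}$. Then $cr\le\Delta(\mathcal A)\le Cr$, with positive constants depending only on $p$, $A$ and $q$. For the lower bound, the second condition in (\ref{eq:reg}) may be weakened to $a_l\le Aq^{l-j}a_j$.
\end{theorem}

Both theorems follow from two inequalities for general parameter sets. For a matrix $K$ put $\Lambda(K)=(\sum_iK_{ii}^2)^{1/2}$. For a closed convex symmetric set $\cF$ let $\|g\|_\cF=\inf\{t>0:g\in t\cF\}$.

\begin{theorem}\label{th:ineq}
Assume (L). The following hold with positive constants depending only on $p$.
\begin{enumerate}
\item[(a)] For every subset $\cF$ of the class (\ref{eq:class}),
\[
\Delta(\cF)^2\le C\Big\{\Lambda_0^2+\sum_{j=0}^{J-1}a_j(\Lambda_{j+1}+a_0)\Big\}.
\]
\item[(b)] Let $\cF\subset\R^n$ be closed, convex and symmetric. Let $0\preceq K\preceq I_n$ be such that $E\|g\|_\cF\le1$ for $g\sim N(0,K)$. Then
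\[
\delta(\cG(\cF),\cE(\cF))\ge c\min\{1,\Lambda(K)\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The quantity $(\Lambda_j+a_j)^2$ is the usual bias--variance bound for the risk $E\|\Pi_jY-f\|_4^4$. Thus, in Theorem \ref{th:nonpar}, equivalence holds exactly when this bound gives the rate $o(n^{-1/4})$ in the empirical $L^4$ norm for some projection estimator.
\end{remark}

\begin{remark}
The two inequalities of Theorem \ref{th:ineq} are not claimed to match for every $\cF$. We do not obtain a criterion for all unbounded parameter sets, and the global results are limited to additive noise satisfying (L).
\end{remark}

The proofs rest on four arguments.
\begin{itemize}
\item Sufficiency is proved by coupling the likelihood processes, as in \cite{Nu} and \cite{GN02}. The coupling comes from Gaussian interpolation with a Stein kernel, a method of Ledoux, Nourdin and Peccati \cite{LNP}. We use a triangular part of the kernel, adapted to the chain of subspaces.
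\item For necessity in Theorem \ref{th:local}, we turn a Markov kernel into a coupling and take for $V_n$ a spectral subspace of the covariance of the coupling error. Its leverages are controlled by Cram\'er's theorem on normal components, as in the classical necessity proofs for the central limit theorem.
\item The unbounded directions are removed by Le Cam's one-step estimator and the logarithmic Sobolev inequality. This inequality has been applied to Laplace approximations by Kasprzak, Giordano and Broderick \cite{KGB}.
\item For the global lower bound, we use that any log-likelihood simulated from Gaussian data becomes convex after adding $|f|^2/2$. We find a random direction in which the true log-likelihood violates this property.
\end{itemize}

\section{Examples}\label{sec:ex}

In the first two examples we assume (R) and (N), take $t_i=i/n$, and let $f^n$ be a constant $\theta_0$ in the interior of $\Theta_0$. Since $\Gamma$ is differentiable at $\theta_0$, condition (iii) may be checked for the vectors $f-\theta_0$.

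\subsection{A class of logarithmic entropy}

For a small $a>0$, consider the class consisting of the constant $\theta_0$ and the functions
\[
\theta_0+ak^{-1/2}\cos2\pi kt,\quad k=1,2,\dots
\]
It is covered by $O(\epsilon^{-2})$ balls of radius $\epsilon$ in the uniform norm. Its entropy is therefore $O(\log(1/\epsilon))$, and it is a Donsker class.

The indices $n/4\le k<n/2$ give about $n/4$ orthogonal vectors $f-\theta_0$, with lengths between $a$ and $a\sqrt2$. Together with $0$ they satisfy (B). If $\lambda(V_n)\to0$, then $\dim V_n\le n\lambda(V_n)=o(n)$. The average squared length of the projections of these vectors on $V_n$ then tends to $0$, so (iii) fails. Hence regression over this class is not asymptotically equivalent to any Gaussian shift.

\subsection{Moduli of continuity}

Let $\omega$ be a concave modulus of continuity. Let $\cF_n$ come from the $\Theta_0$-valued functions with $|f(t)-f(s)|\le\omega(|t-s|)$ and $\sum_i(f(i/n)-\theta_0)^2\le1$. Condition (B) holds by equicontinuity. Then
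\[
\Delta(\cE_n,\cG_n)\to0\quad\text{if and only if}\quad\sqrt n\,\omega(1/n)\to0.
\]
Indeed, the vectors which are constant on blocks of between $m$ and $2m$ consecutive points form a subspace with $\lambda\le1/m$. It approximates $\cF_n$ within $2m\sqrt n\,\omega(1/n)$, and we let $m\to\infty$ slowly. Conversely, for large $n$ the set $\cF_n-\theta_0$ contains $\{-\epsilon_n,\epsilon_n\}^n$, where $\epsilon_n=\frac12\min\{\omega(1/n),n^{-1/2}\}$. The mean squared distance of these vectors from $V_n$ is $(n-\dim V_n)\epsilon_n^2$.

\subsection{Linear models}

From now on assume (L). If $\dim V=k$, then $k^2/n\le\Lambda(V)^2\le k\lambda(V)$. Hence $k=o(\sqrt n)$ is always necessary for equivalence, and it is sufficient for balanced designs. For a one-way layout with cell sizes $N_1,\dots,N_k$, Theorem \ref{th:linear} gives $\Delta^2\asymp\min\{1,\sum_b1/N_b\}$.

For the additive $m\times m$ two-way layout with $N$ observations per cell, all leverages equal $(2m-1)/(m^2N)$. Thus $\Delta\asymp N^{-1/2}$, uniformly in $m$. With $N$ fixed and $m\to\infty$, the leverages tend to $0$ but global equivalence fails.

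\subsection{Smoothness classes}

Let the design be a regular grid with $n$ points on the $d$-dimensional torus. Let $V_j$ consist of the trigonometric polynomials of degree at most $2^j$ in each variable, and let $J$ be the first index with $V_J=\R^n$. The leverages are constant, so $\Lambda_j\asymp2^{jd}/\sqrt n$. With $a_j=\sqrt n\,2^{-2j\beta}$ for $j<J$, the class (\ref{eq:class}) is a discrete Besov ball of type $B^\beta_{4,\infty}$. Theorem \ref{th:nonpar} gives
\[
\Delta(\mathcal A)\asymp n^{-(2\beta-d)/(4\beta+2d)}\quad\text{for }\beta>d/2,
\]
and $\Delta(\mathcal A)\ge c>0$ for $0<\beta\le d/2$.

\section{A coupling along a chain of subspaces}\label{sec:coup}

Let $(\eta_i,\chi_i)$, $i=1,\dots,n$, be independent pairs of centered square integrable random variables such that
\begin{equation}\label{eq:stein}
E\,\eta_i\phi(\eta_i)=E\,(1+\chi_i)\phi'(\eta_i),\qquad\phi\in C_c^\infty(\R).
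\end{equation}
Put $D=\diag(\chi_1,\dots,\chi_n)$. Let $0=T_0,T_1,\dots,T_J=I_n$ be the orthogonal projections on an increasing chain of subspaces, and define
\begin{equation}\label{eq:M}
M=\sum_{j=1}^J(T_j-T_{j-1})\,D\,(2I_n-T_{j-1}-T_j).
\end{equation}
In the decomposition given by the projections $T_j-T_{j-1}$, the matrix $M$ is block triangular. Its diagonal blocks are those of $D$, and its blocks above the diagonal are those of $2D$. Hence $M+M^\top=2D$.

Let $Z$ be an independent standard normal vector, and put
\[
W_s=\eta\cos s+Z\sin s,\qquad v_s(x)=-\cos s\;E(M^\top Z\mid W_s=x).
\]

\begin{lemma}\label{lem:coup}
There is a random absolutely continuous path $x_s$, $0\le s\le\pi/2$, such that $x_s$ has the law of $W_s$ for every $s$, and $\dot x_s=v_s(x_s)$ for almost every $s$. For all $h\in\R^n$ it satisfies
\begin{equation}\label{eq:L2}
E\langle h,x_0-x_{\pi/2}\rangle^2\le E|Mh|^2.
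\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\R^n)$. We use (\ref{eq:stein}) and Gaussian integration by parts, and then $M+M^\top=2D$ and Gaussian integration by parts once more. This gives
\begin{align*}
\frac d{ds}E\phi(W_s)&=E\langle Z\cos s-\eta\sin s,\nabla\phi(W_s)\rangle\\
&=-\sin s\cos s\;E\sum_i\chi_i\,\partial_i^2\phi(W_s)\\
&=-\cos s\;E\langle M^\top Z,\nabla\phi(W_s)\rangle
=E\langle v_s(W_s),\nabla\phi(W_s)\rangle.
\end{align*}
Since $E|v_s(W_s)|^2\le E\|M\|_F^2<\infty$, the path exists by Theorem \ref{th:super}. By Jensen's inequality,
\[
E\langle h,v_s(x_s)\rangle^2\le\cos^2s\;E\langle Mh,Z\rangle^2=\cos^2s\;E|Mh|^2.
\]
Minkowski's inequality now gives (\ref{eq:L2}).
\end{proof}

\section{Proof of the local result}\label{sec:local}

\subsection{Expansion of the likelihood ratio}

After reparametrizing by $\Gamma$, we may assume that $I\equiv1$ and that $\Gamma$ is the identity. We index the experiments by $h=f-f^n\in\cH_n$. We write $P_h$ for the laws in $\cE_n$ and $L_h=dP_h/dP_0$. Under $P_0$ the scores $\eta_i=\dot l(X_i,f^n_i)$ are independent, with mean $0$ and variance $1$.

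Let $\nu_\theta$ be the law of the score under $P_\theta$. For bounded continuous $\phi$ we have $\int\phi\,d\nu_\theta=\int\phi(2\dot s/s)s^2d\mu$, so (R) implies that $\theta\mapsto\nu_\theta$ is weakly continuous. All second moments equal $1$. Therefore $\{\nu_\theta:\theta\in\Theta_0\}$ is compact in the quadratic Wasserstein distance, and the $\eta_i^2$ are uniformly integrable.

The variables $\langle h,\eta\rangle^2$, $h\in\cH_n$, $n\ge1$, are uniformly integrable as well. To see this, split each $\eta_i$ into a bounded centered part and a centered part of small variance. The first parts give a sum which is bounded in $L^4$, and the second a sum which is small in $L^2$.

In this section all convergence statements are uniform in $h\in\cH_n$. The classical LAN expansion reads
\begin{equation}\label{eq:LAN}
\log L_h=\langle h,\eta\rangle-\tfrac12|h|^2+o_{P_0}(1).
\end{equation}
We recall its proof. Put $w_i=2\{s(X_i,f^n_i+h_i)/s(X_i,f^n_i)-1\}$. Then $Ew_i=-\frac14Ew_i^2$. Also $E(w_i-h_i\eta_i)^2=o(h_i^2)$ uniformly in $i$, by (R) and compactness. Together with (B) and uniform integrability, this gives
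\[
\sum w_i=\langle h,\eta\rangle-\tfrac14|h|^2+o_P(1),\quad\sum w_i^2=|h|^2+o_P(1),\quad\max|w_i|=o_P(1).
\]
Expanding $\log L_h=2\sum\log(1+w_i/2)$ yields (\ref{eq:LAN}).

\subsection{Sufficiency}

We show that (iii) implies (i). Fix $\epsilon>0$ and let $\zeta$ be standard normal. Every $\nu_\theta$ is the law of a square integrable function of $\zeta$. This function can be approximated in $L^2$ by polynomials $g$ with $Eg(\zeta)=0$ and $Eg(\zeta)^2=1$. By compactness, a finite set of such polynomials approximates all $\nu_\theta$ within $\epsilon$. We may therefore construct independent pairs $(X_i,\zeta_i)$, with $\zeta_i$ standard normal, such that
\[
\tilde\eta_i=g_i(\zeta_i),\qquad E(\eta_i-\tilde\eta_i)^2\le\epsilon^2,
\]
where the $g_i$ belong to this finite set.

Expanding in Hermite polynomials, we can write $g_i(x)=xb_i(x)-b_i'(x)$ with a polynomial $b_i$. Gaussian integration by parts shows that $\tilde\eta_i$ satisfies (\ref{eq:stein}) with $\chi_i=b_i(\zeta_i)g_i'(\zeta_i)-1$. Moreover $E\chi_i=0$ and $E\chi_i^2\le C_\epsilon$.

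Apply Lemma \ref{lem:coup} to $\tilde\eta$ and the chain $\{0\}\subset V_n\subset\R^n$. Let $\Pi$ be the projection on $V_n$. For $h\in V_n$ we have $Mh=\Pi Dh$, and so
\[
E|Mh|^2=\sum_ih_i^2\,\Pi_{ii}\,E\chi_i^2\le C_\epsilon\lambda(V_n)|h|^2.
\]
Gluing the two couplings, we obtain a joint law of $X\sim P_0$ and a standard normal vector $N$. Splitting an arbitrary $h\in\R^n$ into $\Pi h$ and $h-\Pi h$, we see that
\[
\big(E\langle h,\eta-N\rangle^2\big)^{1/2}\le\big(\epsilon+\sqrt{C_\epsilon\lambda(V_n)}\big)|h|+2\dist(h,V_n).
\]
Let $\epsilon=\epsilon_n\to0$ sufficiently slowly. Then the right-hand side tends to $0$ on $\cH_n$.

The process $L'_h=\exp(\langle h,N\rangle-|h|^2/2)$ is a version of the likelihood ratio process of $\cG_n$, and it is bounded in $L^2$. By (\ref{eq:LAN}), $\log L_h-\log L_h'\to0$ in probability. Since $EL_h=EL'_h=1$,
\[
E|L_h-L_h'|=2E(L_h'-L_h)_+\le2E\,L'_h\min\{1,|\log L_h-\log L_h'|\}\to0.
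\]
Now (\ref{eq:lik}) gives (i).

\subsection{Necessity}

Clearly (i) implies (ii). Assume (ii), and write $\cG_n'=\{Q_h\}$, with observation $Y$ and $L'_h=dQ_h/dQ_0$. We may suppose that $Y$ is centered under $Q_0$. Then $\log L'_h=G_h-\frac12\sigma_h^2$, where $G_h$ is a centered linear functional of $Y$ with variance $\sigma_h^2$.

\begin{lemma}\label{lem:nec}
There are couplings of $X\sim P_0$ and $Y\sim Q_0$ such that
\[
\epsilon_n^2:=\sup_{h\in\cH_n}E(\langle h,\eta\rangle-G_h)^2\to0.
\]
\end{lemma}

\begin{proof}
Choose $\delta_n\to0$ with $\delta_n>\Delta(\cE_n,\cG_n')$. Choose a kernel $\mathsf K$ such that the measures $Q'_h=\mathsf KP_h$ satisfy $\|Q_h'-Q_h\|\le\delta_n$. Let $X\sim P_0$, and draw $Y'$ from $\mathsf K(X,\cdot)$. Put
\[
a=\sqrt{L_h(X)},\qquad b=\sqrt{E(a^2\mid Y')}=\sqrt{(dQ'_h/dQ'_0)(Y')}.
\]
Then $Ea=\rho(P_0,P_h)$ and $Eb=\rho(Q_0',Q_h')$. By (\ref{eq:aff}), $Eb\le\rho(Q_0,Q_h)+o(1)$. Using a kernel in the opposite direction, we also get $\rho(Q_0,Q_h)\le\rho(P_0,P_h)+o(1)$. Since $E(a^2/b)=Eb\le1$, it follows that
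\[
(E|a-b|)^2\le E\frac{(a-b)^2}b=2(Eb-Ea)\to0.
\]

Next, as signed measures,
\[
\Big(\frac{dQ'_h}{dQ'_0}-L'_h\Big)Q_0'=(Q_h'-Q_h)+L'_h\,(Q_0-Q_0').
\]
For every $t>0$ this gives
\[
E\,|b^2-L'_h(Y')|\,\mathbf 1\{L'_h(Y')\le t\}\le2\delta_n(1+t),
\]
while $P(L_h'(Y')>t)\le1/t+\delta_n$. Hence $b^2-L'_h(Y')\to0$ in probability. Finally, we can construct $Y\sim Q_0$ with $P(Y\ne Y')\le\delta_n$. This construction does not depend on $h$, and it gives $\sqrt{L_h(X)}-\sqrt{L'_h(Y)}\to0$ in probability.

The variables $\log L_h$ are tight by (\ref{eq:LAN}). Therefore $\log L_h-\log L_h'\to0$ in probability, and $\sigma_h^2$ stays bounded. Consequently
\[
\langle h,\eta\rangle-G_h-\tfrac12(|h|^2-\sigma_h^2)\to0
\]
in probability, and in $L^2$ by uniform integrability. Taking variances proves the lemma.
\end{proof}

Let $N_i$ be the orthogonal projection of $\eta_i$, in $L^2$, on the closed linear span of the coordinates of $Y$. Then $N=(N_1,\dots,N_n)$ is a centered Gaussian vector, and $\langle h,N\rangle$ is the projection of $\langle h,\eta\rangle$. Since $G_h$ belongs to this span, the matrix $\Sigma=E(\eta-N)(\eta-N)^\top$ satisfies
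\[
\langle h,\Sigma h\rangle\le\epsilon_n^2,\qquad h\in\cH_n.
\]
Enlarging $\epsilon_n$ if necessary, assume that $\epsilon_n>0$. Let $V_n$ be spanned by the eigenvectors of $\Sigma$ with eigenvalues at most $\epsilon_n$. Then $\dist(h,V_n)^2\le\epsilon_n$ for all $h\in\cH_n$.

It remains to show that $\lambda(V_n)\to0$. Suppose that, along a subsequence, $\Pi_{ii}\ge c>0$ for some $i=i(n)$, where $\Pi$ is the projection on $V_n$. The unit vector $u=\Pi e_i/\sqrt{\Pi_{ii}}$ lies in $V_n$, and $u_i=\sqrt{\Pi_{ii}}\ge\sqrt c$. Since $E\langle u,\eta-N\rangle^2\le\epsilon_n$, the variable
\[
\langle u,\eta\rangle=u_i\eta_i+\sum_{j\ne i}u_j\eta_j
\]
converges in law to $N(0,1)$. The two terms on the right are independent and tight. Along a further subsequence $u_i\to u_*>0$, $f^n_i\to\theta\in\Theta_0$, and the second term converges in law. Thus $N(0,1)$ is the convolution of a rescaled copy of $\nu_\theta$ with another law. By Theorem \ref{th:cramer}, $\nu_\theta$ is normal, which contradicts (N). This proves (iii) and completes the proof of Theorem \ref{th:local}.

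\section{Proof of the global results}\label{sec:global}

In the first three subsections, constants depend only on $p$. Put $\psi=-\ell'$ and $\chi=\psi'-1$. The function $\chi$ is bounded and Lipschitz. Since $\ell''$ is bounded,
\begin{equation}\label{eq:tilt}
p(x-u)=p(x)\exp\{u\psi(x)+O(u^2)\}
\end{equation}
uniformly in $x$ and $u$. Integrating, we find that $\kappa(u)=\log Ee^{u\psi(\xi_1)}=O(u^2)$.

Integration by parts gives $E\psi(\xi_1)g(\xi_1)=Eg'(\xi_1)$ for Lipschitz $g$. Thus $\eta_i=\psi(\xi_i)$ and $\chi_i=\chi(\xi_i)$ are centered and satisfy (\ref{eq:stein}). Also $E\chi_1^2>0$, because $p$ is not normal. As before, $D=\diag(\chi_i)$, and $\psi$ acts on vectors coordinatewise.

\subsection{Removing a linear subspace}

\begin{lemma}\label{lem:red}
Let $\Pi$ be the projection on a subspace $V$, and let $\cH=\{f-\Pi f:f\in\cF\}$. If $\|h\|_4^2\le a$ for all $h\in\cH$, then
\[
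\Delta(\cF)\le\Delta(\cH)+C(\Lambda(V)+a).
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(V)$ and $h=f-\Pi f$. The map which sends $X$ to
\[
R=X-\Pi X=h+\xi-\Pi\xi,\qquad\hat f=\Pi X+\Pi\psi(R)
\]
is a bijection of $\R^n$ onto $V^\perp\times V$. Put $\zeta=\hat f-\Pi f=\Pi\xi+\Pi\psi(R)$.

Given $R$, the vector $\zeta$ is a translate of $\Pi\xi$. It has a positive density on $V$, whose logarithmic gradient at $\zeta$ equals $-\Pi\psi(\xi)$. Let $\gamma_V$ be the standard Gaussian law on $V$. Apply Theorem \ref{th:lsi} conditionally on $R$, and then Pinsker's inequality. We get
\begin{equation}\label{eq:lsi}
\|\mathcal L(R,\zeta)-\mathcal L(R)\times\gamma_V\|^2\le\tfrac14E|\zeta-\Pi\psi(\xi)|^2.
\end{equation}

Put $y=R-\xi=h-\Pi\xi$. By Taylor's formula, $\psi(R)-\psi(\xi)=y+Dy+z$ with $|z_i|\le Cy_i^2$. Since $\Pi y=-\Pi\xi$,
\[
\zeta-\Pi\psi(\xi)=\Pi Dh-\Pi D\Pi\xi+\Pi z.
\]
For the first and the last terms we have
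\[
E|\Pi Dh|^2\le C\sum_ih_i^2\Pi_{ii}\le Ca\Lambda,\qquad
E|z|^2\le CE\|y\|_4^4\le C(a^2+\Lambda^2),
\]
where we used $E(\Pi\xi)_i^4\le3E\xi_1^4\,\Pi_{ii}^2$.

The middle term is $\Pi D\Pi\xi=\sum_{i,j}\chi_i\xi_j\Pi_{ij}\Pi e_i$. The part with $i=j$ has squared norm at most $\sum_i\chi_i^2\xi_i^2\Pi_{ii}^2$. For $i\ne j$, the products $\chi_i\xi_j$ belonging to different unordered pairs $\{i,j\}$ are orthogonal in $L^2$. The second moment of this part is therefore at most $C\sum_{i,j}\Pi_{ij}^2\Pi_{ii}=C\Lambda^2$. Altogether, the right-hand side of (\ref{eq:lsi}) is at most $\epsilon^2$, where $\epsilon=C(\Lambda+a)$.

Consider the following experiments, all indexed by $f\in\cF$. In $\mathcal R$ we observe $R$, and in $\mathcal N$ we observe $\Pi(f+\varepsilon)$. In $\cE'$ we observe $h+\xi$, and in $\cG'$ we observe $h+\varepsilon$. We have just shown that $\Delta(\cE(\cF),\mathcal R\otimes\mathcal N)\le\epsilon$.

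Apply the same bound with $h$ in place of $f$. The law of $R$ is unchanged, and the Gaussian factor carries no information because $\Pi h=0$. Hence $\Delta(\cE',\mathcal R)\le\epsilon$. Finally, $\cG(\cF)$ is exactly equivalent to $\cG'\otimes\mathcal N$, and $\Delta(\cE',\cG')=\Delta(\cH)$. The triangle inequality gives $\Delta(\cF)\le\Delta(\cH)+2\epsilon$.
\end{proof}

\begin{remark}
For $\cF=V$, the passage to the Gaussian model is explicit. One computes the one-step estimator $\hat f$ and adds independent standard normal noise in $V^\perp$.
\end{remark}

\subsection{The upper bound}

We prove Theorem \ref{th:ineq}(a). We may assume that $a_0\le1$, since otherwise the bound is trivial. By Lemma \ref{lem:red} with $V=V_0$, it is enough to bound $\Delta(\cH)$, where $\cH=\{f-\Pi_0f:f\in\cF\}$. Every $h\in\cH$ satisfies
\[
\|h\|_\infty\le1,\qquad\|h\|_4^2\le a_0,\qquad\|h-\Pi_jh\|_4^2\le a_j,\quad1\le j\le J.
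\]

Let $q_u=p\,e^{u\psi-\kappa(u)}$. By (\ref{eq:tilt}), $q_u/p(\cdot-u)=e^{O(u^2)}$. For $|u|\le1$ the squared Hellinger distance between these two densities is therefore $O(u^4)$. Hence $\cE(\cH)$ is within $Ca_0$ of the experiment $\cE^*$ with densities $\prod_iq_{h_i}(x_i)$. Also, since $\chi$ is bounded, Lipschitz and centered under $p$,
\begin{equation}\label{eq:mean}
\Big|\int\chi q_u\Big|\le C|u|,\qquad|u|\le1.
\end{equation}

Take the path $x_s$ of Lemma \ref{lem:coup} with $T_j=\Pi_j$ for $j\ge1$. For fixed $h\in\cH$ put
\[
L_s(x)=e^{\langle h,x\rangle-k_s},\qquad
k_s=\log Ee^{\langle h,W_s\rangle}=\sum_i\kappa(h_i\cos s)+\tfrac12|h|^2\sin^2s.
\]
As processes in $h$, $L_0(x_0)$ and $L_{\pi/2}(x_{\pi/2})$ are versions of the likelihood ratio processes of $\cE^*$ and $\cG(\cH)$. Differentiate along the path and apply Jensen's inequality to the conditional expectation in $v_s$. This gives
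\begin{align}
E|L_0(x_0)-L_{\pi/2}(x_{\pi/2})|
&\le\int_0^{\pi/2}E\,L_s(x_s)\,|\langle h,v_s(x_s)\rangle-\dot k_s|\,ds\notag\\
&\le\int_0^{\pi/2}E_s|\langle Mh,Z\rangle\cos s+\dot k_s|\,ds,\label{eq:path}
\end{align}
where $E_s$ denotes expectation with the weight $L_s(W_s)$.

Under this weight the $\xi_i$ are independent with densities $q_{h_i\cos s}$. Further, $Z=h\sin s+Z'$, where $Z'$ is standard normal and independent of $\xi$. Put $\bar\chi_i=E_s\chi_i$. Integration by parts gives $\kappa'(u)=u\int\psi'q_u$, whence
\[
\dot k_s=-\sin s\cos s\sum_ih_i^2\bar\chi_i.
\]
Since $\langle Mh,h\rangle=\langle Dh,h\rangle=\sum_ih_i^2\chi_i$, we obtain
\[
\langle Mh,Z\rangle\cos s+\dot k_s=\cos s\Big\{\sin s\sum_ih_i^2(\chi_i-\bar\chi_i)+\langle Mh,Z'\rangle\Big\}.
\]
The second moment of this variable is at most $Ca_0^2+E_s|Mh|^2$.

By (\ref{eq:M}), $Mh$ is the sum of the orthogonal vectors $(T_j-T_{j-1})Db_j$, where
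\[
b_j=(h-T_{j-1}h)+(h-T_jh),\qquad\|b_j\|_4^2\le4a_{j-1}.
\]
We separate the fluctuation of $D$ from its mean, and use (\ref{eq:mean}) and the Cauchy--Schwarz inequality:
\begin{align*}
E_s|(T_j-T_{j-1})Db_j|^2&\le C\sum_ib_{j,i}^2(\Pi_j)_{ii}+\sum_i\bar\chi_i^2b_{j,i}^2\\
&\le Ca_{j-1}(\Lambda_j+a_0).
\end{align*}
Sum over $j=1,\dots,J$ and insert the result into (\ref{eq:path}). By (\ref{eq:lik}), this proves (a).

\subsection{The lower bound}

We prove Theorem \ref{th:ineq}(b). Write $\Lambda=\Lambda(K)$ and assume that $\Lambda>0$. Let $P_f$ be the law of $f+\xi$, with density $p_f$, and let $Q_f=N(f,I_n)$. Suppose that $\mathsf K$ is a kernel such that $P'_f=\mathsf KQ_f$ satisfies $\|P'_f-P_f\|\le\delta$ for all $f\in\cF$. We have to show that $\delta\ge c\min\{1,\Lambda\}$.

\emph{Step 1: a convexity property.} Let $\Omega_x$ be the conditional law of the input of $\mathsf K$, given the output $x$, when the input has law $Q_0$. The absolutely continuous part of $P_f'$ has the density
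\[
p'_f(x)=p'_0(x)\int e^{\langle f,y\rangle-|f|^2/2}\,\Omega_x(dy).
\]
The Cauchy--Schwarz inequality gives $p'_f(x)^2\le e^{|w|^2}p'_{f+w}(x)\,p'_{f-w}(x)$ for all $f$, $w$ and $x$.

For $0<u\le1/2$, call a pair $(f,x)$ \emph{good} if $|p_f'(x)/p_f(x)-1|\le u$. If $(f,x)$, $(f+w,x)$ and $(f-w,x)$ are all good, then
\begin{equation}\label{eq:S}
S(f,w,x):=\log\frac{p_{f+w}(x)\,p_{f-w}(x)}{p_f(x)^2}+|w|^2\ge-6u.
\end{equation}
For $f\in\cF$ and $X\sim P_f$, Markov's inequality shows that $(f,X)$ fails to be good with probability at most $2\delta/u$.

\emph{Step 2: a random direction.} Let $\tau\in(0,1)$ be a small constant, to be chosen at the end. Put
\[
H(x)=K^{1/2}\diag(\chi(x_1),\dots,\chi(x_n))K^{1/2},\qquad B(x)=\frac{H(x)_+}{\|H(x)_+\|_F}.
\]
Here $H_+$ is the positive part of the symmetric matrix $H$, and $B=0$ if $H_+=0$. Let $\gamma$ and $Z$ be independent standard normal vectors, independent of $\xi$, and define
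\[
\theta=\tau K^{1/2}\gamma,\qquad X=\theta+\xi,\qquad w=\tau^{3/2}K^{1/2}B(X)^{1/2}Z.
\]
By the assumption on $K$, we have $P(\theta\notin\cF)\le\tau$. We claim that
\begin{equation}\label{eq:tv}
\|\mathcal L(\theta\pm w,X)-\mathcal L(\theta,X)\|\le2\delta+3\tau.
\end{equation}

Replace $X$, also in the definition of $w$, by $X'$ drawn from $\mathsf K(Y,\cdot)$, where $Y=\theta+\varepsilon$. This changes each of the two laws in (\ref{eq:tv}) by at most $\delta+\tau$. Given $(Y,X')$, the vector $\gamma$ is normal with covariance $\Sigma=(I_n+\tau^2K)^{-1}\succeq\frac12I_n$. Passing from $\theta$ to $\theta\pm w$ adds $\tau B(X')$ to this covariance. The eigenvalues $\mu_i\ge0$ of $\tau\Sigma^{-1/2}B\Sigma^{-1/2}$ satisfy $\sum\mu_i^2\le4\tau^2$. The Kullback--Leibler divergence between the two normal laws is therefore
\[
\tfrac12\sum_i\{\mu_i-\log(1+\mu_i)\}\le\tau^2.
\]
Pinsker's inequality proves (\ref{eq:tv}).

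The pair $(\theta,X)$ fails to be good with probability at most $2\delta/u+\tau$. Writing $S=S(\theta,w,X)$, we obtain from (\ref{eq:S}) and (\ref{eq:tv}) that
\begin{equation}\label{eq:up}
P(S<-6u)\le3(2\delta/u+\tau)+2(2\delta+3\tau)\le8\delta/u+9\tau.
\end{equation}
In the next two steps the constants do not depend on $\tau$.

\emph{Step 3: expansion of $S$.} Since $\ell''+1=-\chi$ is Lipschitz and $X_i-\xi_i=\theta_i$,
\[
S=-\sum_i\chi(X_i)w_i^2+S',\qquad|S'|\le C\sum_i(|\theta_i|w_i^2+|w_i|^3).
\]
Put $k_i=K^{1/2}e_i$ and $B=B(X)$. Given $(\theta,\xi)$, the variable $w_i$ is centered normal with variance $\tau^3\langle k_i,Bk_i\rangle$. We have
\[
\langle k_i,Bk_i\rangle\le K_{ii},\qquad\langle k_i,Bk_i\rangle\le K_{ii}^{1/2}|Bk_i|,
\]
and $\sum_i|Bk_i|^2=\operatorname{tr}(BKB)\le1$. Since $E\theta_i^2=\tau^2K_{ii}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:rem}
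E|S'|\le C\tau^3E\sum_i\big(|\theta_i|+\tau^{3/2}K_{ii}^{1/2}\big)K_{ii}^{1/2}|Bk_i|\le C\tau^4\Lambda.
\end{equation}

If $H(X)_+\ne0$, the main term equals
\[
\sum_i\chi(X_i)w_i^2=\tau^3\,\frac{|H(X)_+Z|^2}{\|H(X)_+\|_F}.
\]
By the Paley--Zygmund inequality, it is at least $\frac12\tau^3\|H(X)_+\|_F$ with conditional probability at least $1/12$.

\emph{Step 4: the size of the positive part.} We have $H(\xi)=\sum_i\chi_ik_ik_i^\top$ and $E\|H(\xi)\|_F^2=E\chi_1^2\,\Lambda^2$. Construct independent pairs $(\xi_i,\sigma_i)$ with $\sigma_i=\pm1$ and $E(\sigma_i\mid\xi_i)=\chi_i/\sup|\chi|$. The signs $\sigma_i$ are then symmetric, and $E(\chi_i\mid\sigma_i)=b\sigma_i$ with $b=E\chi_1^2/\sup|\chi|>0$.

The function $H\mapsto\|H_+\|_F$ is the distance to the cone of negative semidefinite matrices. It is therefore convex and $1$-Lipschitz. Also $\|H\|_F\le\|H_+\|_F+\|(-H)_+\|_F$. By Jensen's inequality, symmetry and Khintchine's inequality,
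\[
E\|H(\xi)_+\|_F\ge b\,E\Big\|\Big(\sum_i\sigma_ik_ik_i^\top\Big)_+\Big\|_F
\ge\frac b2\,E\Big\|\sum_i\sigma_ik_ik_i^\top\Big\|_F\ge c\Lambda.
\]
The Paley--Zygmund inequality now gives constants $c_1,c_2>0$ such that
\[
P(\|H(\xi)_+\|_F\ge2c_1\Lambda)\ge c_2.
\]

For any $y\in\R^n$,
\[
\|K^{1/2}\diag(y)K^{1/2}\|_F^2=\sum_{i,j}y_iy_jK_{ij}^2\le\sum_iy_i^2(K^2)_{ii}\le\sum_iy_i^2K_{ii}.
\]
Taking $y_i=\chi(X_i)-\chi(\xi_i)$, we get $E\|H(X)-H(\xi)\|_F^2\le C\tau^2\Lambda^2$. Hence $\|H(X)_+\|_F\ge c_1\Lambda$ with probability at least $c_2-C\tau^2$. Combining this with Step 3 and applying Markov's inequality to (\ref{eq:rem}), we conclude that
\begin{equation}\label{eq:low}
P\big(S\le-\tfrac14c_1\tau^3\Lambda\big)\ge c_2/12-C\tau.
\end{equation}

\emph{Step 5: conclusion.} Fix $\tau$ so small that $(C+9)\tau\le c_2/24$, and take $u=\min\{1/2,\,c_1\tau^3\Lambda/25\}$. Comparing (\ref{eq:up}) with (\ref{eq:low}) gives $8\delta/u\ge c_2/24$. Thus $\delta\ge c\min\{1,\Lambda\}$, and Theorem \ref{th:ineq} is proved.

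\subsection{Proof of Theorems \ref{th:linear} and \ref{th:nonpar}}

For Theorem \ref{th:linear}, apply Theorem \ref{th:ineq}(a) with $V_0=V$, $J=1$ and $a_0=0$, and recall that $\Delta\le1$. For the lower bound apply Theorem \ref{th:ineq}(b) with $K$ equal to the projection on $V$.

We turn to Theorem \ref{th:nonpar}, where the constants may also depend on $A$ and $q$. The sequence $\Lambda_j$ is nondecreasing. Let $m$ be the first index with $a_m\le\Lambda_m$. For $j<m$ we have $a_j\ge a_{m-1}>\Lambda_{m-1}\ge\Lambda_m/A$. Hence
\[
\Lambda_m/A\le\min_j(\Lambda_j+a_j)\le2\Lambda_m,
\]
and it suffices to prove that $\Delta(\mathcal A)\asymp\min\{1,\Lambda_m\}$.

If $m=J$, then $\Lambda_m\ge1$ and the upper bound is trivial. Otherwise, apply Theorem \ref{th:ineq}(a) to the chain starting at $V_m$. Since $a_m\le\Lambda_m\le\Lambda_{j+1}$ for $j\ge m$, condition (\ref{eq:reg}) gives
\[
\Delta(\mathcal A)^2\le C\Big\{\Lambda_m^2+\sum_{j=m}^{J-1}a_j\Lambda_{j+1}\Big\}\le C\{\Lambda_m^2+a_m\Lambda_{m+1}\}\le C\Lambda_m^2.
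\]

If $m=0$, the lower bound follows from $V_0\subset\mathcal A$ and Theorem \ref{th:linear}. Otherwise put $k=m-1$, so that $\Lambda_k<a_k$. Under either form of the hypothesis, $a_k\le Aq^{k-j}a_j$ for $j\le k$. Let $g\sim N(0,\Pi_k)$. Then $g-\Pi_jg=0$ for $j\ge k$, while $E\|g-\Pi_jg\|_4^4\le3\Lambda_k^2$ for $j<k$. Therefore
\[
E\|g\|_{\mathcal A}^4\le\sum_{j<k}\frac{3\Lambda_k^2}{a_j^2}\le\frac{3A^2}{1-q^2}=:C_1^4.
\]
Theorem \ref{th:ineq}(b), applied with $K=C_1^{-2}\Pi_k$, gives $\Delta(\mathcal A)\ge c\min\{1,\Lambda_k\}$. Since $\Lambda_k\ge\Lambda_m/A$, the proof is complete.

\section{Appendix}

The first statement is the superposition principle; see Ambrosio, Gigli and Savar\'e \cite[Theorem 8.2.1]{AGS}.

\begin{theorem}\label{th:super}
Let $\mu_s$, $0\le s\le T$, be a weakly continuous family of probability measures on $\R^n$. Let $v_s(x)$ be a Borel vector field with $\int_0^T\!\int|v_s|^2d\mu_s\,ds<\infty$. Suppose that
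\[
\frac d{ds}\int\phi\,d\mu_s=\int\langle v_s,\nabla\phi\rangle\,d\mu_s
\]
in the sense of distributions on $(0,T)$, for all $\phi\in C_c^\infty(\R^n)$. Then there is a random absolutely continuous path $x_s$ such that $x_s\sim\mu_s$ for all $s$ and, almost surely, $\dot x_s=v_s(x_s)$ for almost all $s$.
\end{theorem}

The second is the logarithmic Sobolev inequality of Gross \cite{Gr}.

\begin{theorem}\label{th:lsi}
Let $q$ be a positive, continuously differentiable probability density on a Euclidean space, and let $\gamma$ be the standard Gaussian law. Then
\[
\mathrm{KL}(q,\gamma)\le\frac12\int|\nabla\log q(x)+x|^2q(x)\,dx.
\]
\end{theorem}

The third is due to Cram\'er \cite{Cr}.

\begin{theorem}\label{th:cramer}
If the sum of two independent real random variables is normal, then each of them is normal or constant.
\end{theorem}

We also used the Paley--Zygmund inequality: a variable $U\ge0$ with $0<EU^2<\infty$ satisfies $P(U\ge EU/2)\ge(EU)^2/(4EU^2)$.

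\end{document}
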